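\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\hh}{\mathcal H^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}[1]{\par\noindent{\bf Proof#1}. }

\title{Second-order $L^2$-regularity in nonlinear elliptic problems\\ beyond small boundary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stress field of the solution to a quasilinear Dirichlet or Neumann problem with right-hand side in $L^2$ is known to belong to $W^{1,2}$ in Lipschitz domains of $\R^n$, $n\geq3$, whose curvatures are locally small in weak $L^{n-1}$. We show that, for the $p$-Laplacian, smallness can be dropped exactly when $p\leq n/2$. Only a one-sided bound is needed, and in the Dirichlet problem it concerns the mean curvature $H$ alone. For that problem we also obtain estimates independent of the Lipschitz character of the domain. They hold for every $p$ if $\int_{\dOm}(H^-)^{n-1}$ stays below the Willmore energy of the sphere, and this threshold is optimal for $p>n/2$. Operators with Orlicz growth are included.
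\end{abstract}

\section{Introduction}

The $W^{2,2}$-estimate for the Poisson equation holds in smooth domains and in convex domains, and fails near a reentrant edge. How much concavity it tolerates is a classical question, for which we refer to \cite{Gr} and \cite[Chapter 14]{MS}.

A nonlinear form of this estimate is due to Cianchi and Maz'ya \cite{CM}. For a class of equations modelled on
$$-\dv(|\nabla u|^{p-2}\nabla u)=f\quad\text{in }\Om,$$
with homogeneous Dirichlet or Neumann conditions, they proved that the vector field under the divergence, called the stress, belongs to $W^{1,2}(\Om)$ whenever $f\in L^2(\Om)$. For $n\geq3$, their main result \cite[Theorem 2.4]{CM} requires that $\Om$ be Lipschitz, that $\dOm\in W^2L^{n-1,\infty}$, and that the second fundamental form $\mathcal B$ satisfy
\begin{equation}\label{small}
\lim_{r\to0^+}\sup_{x\in\dOm}\|\mathcal B\|_{L^{n-1,\infty}(\dOm\cap B_r(x))}<c .
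\end{equation}
The constant $c$ depends on $n$, on the operator, and on the Lipschitz constant and the diameter of $\Om$.

This theorem has been extended to systems \cite{CM2,BCDM} and to anisotropic operators \cite{ACCFM}. Related global results can be found in \cite{MPZ,SV}, and an interior $L^q$-theory is developed in \cite{DKM1,DKM2}. In \cite{BCDM,ACCFM}, condition \eqref{small} is relaxed to the smallness of an isocapacitary function of $|\mathcal B|$, with a threshold that again depends on the Lipschitz character. Smallness is regarded in these papers as indispensable. It is so for $n=3$ and $\frac32<p\leq2$, by an example from \cite{KrM} discussed in \cite{ACCFM}. On the other hand, the linear theory of conical points \cite{Ko} shows that an isolated vertex does not affect $W^{2,2}$-regularity if $n\geq4$. See \cite{APPP} for recent work on cones.

We determine here when smallness is needed. If $p\leq n/2$ it can be removed altogether, for both boundary conditions. If $p>n/2$ it cannot be removed for either. In the Dirichlet problem, the Lipschitz character also turns out to be irrelevant. For $p<n/2$ the constant in the estimate depends on $\Om$ only through $\|H^-\|_{L^{n-1,\infty}(\dOm)}$, where $H^-$ is the negative part of the mean curvature. For every $p$, a uniform estimate holds as long as $\|H^-\|_{L^{n-1}(\dOm)}$ stays below its value for a spherical hole.

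The argument of \cite{CM} absorbs a boundary integral into the second-order term, and this is what forces \eqref{small}. We absorb only the part of that integral which comes from scales smaller than the radius of curvature. The rest involves averages of the stress over larger balls, and these are controlled by first-order estimates for the equation.

\section{Main results}

Let $\Om$ be a bounded open set in $\R^n$, with $n\geq3$, diameter $d_\Om$ and outer unit normal $\nu$. Given $f\in L^2(\Om)$, we consider the problems
\begin{equation}\label{dir}
-\dv(a(|\nabla u|)\nabla u)=f\ \text{ in }\Om,\qquad u=0\ \text{ on }\dOm,
\end{equation}
and
\begin{equation}\label{neu}
-\dv(a(|\nabla u|)\nabla u)=f\ \text{ in }\Om,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\dOm .
\end{equation}
In \eqref{neu}, $\Om$ is connected and $\int_\Om f\,dx=0$. As in \cite{CM}, the function $a:(0,\infty)\to(0,\infty)$ is always assumed to be of class $C^1$, with
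$$-1<i_a:=\inf_{t>0}\frac{ta'(t)}{a(t)}\leq s_a:=\sup_{t>0}\frac{ta'(t)}{a(t)}<\infty .$$
Solutions are understood in the generalized sense of that paper, recalled in Section \ref{global}. We set
$$V=a(|\nabla u|)\nabla u\qquad\text{and}\qquad p=2+s_a ,$$
so that $p$ has its usual meaning for the $p$-Laplacian.

We orient $\mathcal B$ so that it is positive on balls, and put $H=\operatorname{tr}\mathcal B$. Lower bounds for these curvatures make sense in any Lipschitz domain. Let $0\leq h\in L^1(\dOm)$, and let $\dOm$ be covered by coordinate cylinders in which $\Om=\{x_n<\phi(x')\}$ with $\phi$ Lipschitz. We write $H\geq-h$, or $\mathcal B\geq -h$, if, respectively,
\begin{equation}\label{curv}
\mathcal M\phi:=\dv\frac{\nabla\phi}{\sqrt{1+|\nabla\phi|^2}}\leq h,\qquad\text{or}\qquad\nabla^2\phi\leq hI,
\end{equation}
in the sense of distributions in each cylinder. Here $h$ is evaluated at $(x',\phi(x'))$. If $\dOm\in W^{2,1}$, the first condition holds with $h=H^-$, and the second with a multiple of $|\mathcal B|$. The size of $h$ is measured by
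$$\|h\|_{L^{n-1,\infty}}=\sup_{E}\frac{\int_Eh\,d\hh}{\hh(E)^{\frac{n-2}{n-1}}},\qquad
[h]_s=\sup_{x\in\dOm,\,r>0}r^{s+1-n}\int_{B_r(x)\cap\{h\geq1/r\}}h^s\,d\hh .$$
Since $\hh(\{h\geq t\})\leq (\|h\|_{L^{n-1,\infty}}/t)^{n-1}$, one has
\begin{equation}\label{morrey}
[h]_s\leq C(n,s)\|h\|_{L^{n-1,\infty}(\dOm)}^{n-1}\qquad\text{for }1<s<n-1 .
\end{equation}

\begin{theorem}\label{T1}{\rm\bf[Global estimate without smallness]}
Assume that $p\leq n/2$. Let $\Om$ be a bounded Lipschitz domain and let $h\in L^{n-1,\infty}(\dOm)$. Suppose either that $H\geq-h$ and $u$ solves \eqref{dir}, or that $\mathcal B\geq-h$ and $u$ solves \eqref{neu}. Then $V\in W^{1,2}(\Om)$, and
\begin{equation}\label{est}
n^{-\frac12}\|f\|_{L^2(\Om)}\leq\|V\|_{W^{1,2}(\Om)}\leq C\|f\|_{L^2(\Om)}
\end{equation}
with $C=C(\Om,h,i_a,s_a)$. More generally, there exists $s=s(\Om,i_a,s_a)\in(1,2p-1)$ such that the assumption $h\in L^{n-1,\infty}(\dOm)$ can be replaced by $[h]_s<\infty$.
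\end{theorem}

The next results concern the Dirichlet problem, and chiefly the scale invariant inequality
\begin{equation}\label{unif}
\|V\|_{L^{\frac{2n}{n-2}}(\Om)}+\|\nabla V\|_{L^2(\Om)}\leq C\|f\|_{L^2(\Om)} .
\end{equation}

\begin{theorem}\label{T2}{\rm\bf[Independence of the Lipschitz character]}
Let $\Om$ be a bounded Lipschitz open set with $H\geq-h$, where $h\in L^{n-1,\infty}(\dOm)$, and let $u$ solve \eqref{dir}.

\noindent{\rm(i)} If $p<n/2$, then \eqref{unif} holds with $C=C(n,i_a,s_a)\big(1+\|h\|_{L^{n-1,\infty}(\dOm)}\big)^{\frac{n-1}2}$.

\noindent{\rm(ii)} For arbitrary $p$, there exists $c=c(n,i_a,s_a)>0$ such that the conclusion of Theorem \ref{T1} holds provided that \eqref{small} is satisfied with $h$ in place of $\mathcal B$.
\end{theorem}

When $H^-$ is measured in $L^{n-1}$, the threshold can be found exactly. It is the Willmore energy of the sphere, namely
$$W_n=\int_{\mathbb S^{n-1}}H^{n-1}\,d\hh=(n-1)^{n-1}\hh(\mathbb S^{n-1}).$$

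\begin{theorem}\label{T3}{\rm\bf[Uniform estimate below the Willmore threshold]}
Let $p$ be arbitrary, and let $\Om$ be a bounded open set with smooth boundary. Assume that, for some $\lambda<1$ and $r_0>0$,
\begin{equation}\label{will}
\int_{\dOm\cap B_{r_0}(x)}(H^-)^{n-1}\,d\hh\leq\lambda W_n\qquad\text{for every }x\in\dOm .
\end{equation}
Then the solution to \eqref{dir} satisfies \eqref{unif}, with $C$ depending only on $n,i_a,s_a,\lambda$ and an upper bound for $d_\Om/r_0$. In particular, if $\int_\dOm(H^-)^{n-1}d\hh\leq\lambda W_n$, then $C=C(n,i_a,s_a,\lambda)$.
\end{theorem}

\begin{corollary}\label{C}{\rm\bf[Non-Lipschitz domains]}
Let the bounded open set $\Om$ be the union of an increasing sequence of smooth open sets $\Om_j$. Assume either that all $\Om_j$ satisfy \eqref{will} with the same $\lambda<1$ and $r_0$, or that $p<n/2$ and $\sup_j\|H^-\|_{L^{n-1,\infty}(\partial\Om_j)}<\infty$. If $u$ solves \eqref{dir}, then $V\in W^{1,2}(\Om)$ and \eqref{unif} holds.
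\end{corollary}

Neither the exponent $n/2$ nor the constant $W_n$ can be improved.

\begin{theorem}\label{T4}{\rm\bf[Sharpness]}
Let $a(t)=t^{p-2}$.

\noindent{\rm(i)} Let $p>n/2$. For each of the problems \eqref{dir} and \eqref{neu} there exist a bounded Lipschitz domain with $\dOm\in W^2L^{n-1,\infty}$ and a function $f\in C^\infty(\overline\Om)$ such that $V\notin W^{1,2}(\Om)$.

\noindent{\rm(ii)} Let $p>n/2$, or $p=n/2\geq2$. The best constant in \eqref{unif} for problem \eqref{dir} is unbounded over the domains $B_1\setminus\overline{B_\ep}$, $0<\ep<\frac12$, all of which satisfy $\int_\dOm(H^-)^{n-1}d\hh=W_n$.
\end{theorem}

\begin{remark}{\rm
Theorem \ref{T1} applies to the Laplacian if $n\geq4$. Thus the necessity of \eqref{small} for the Laplace equation, asserted in \cite[Remark 2.5]{CM} for $n\geq3$, is confined to $n=3$. The condition $[h]_s<\infty$ also allows edges of codimension $k\geq2p$ whose cross-section is any cone with a Lipschitz graph that is smooth off the vertex. Indeed, $h$ can then be taken as a multiple of the reciprocal distance to the edge.}
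\end{remark}

\begin{remark}{\rm
We do not determine the best constant $c$ in Theorem \ref{T2}(ii), and Theorem \ref{T4}(ii) leaves out the pair $n=3$, $p=\frac32$. The planar case is not considered. Our conditions do not contain the isocapacitary condition of \cite{BCDM,ACCFM}, which admits curvatures that are merely integrable.}
\end{remark}

\section{A differential inequality and its integral form}\label{diff}

Put $b(t)=ta(t)$, $\Phi(t)=tb(t)$, $\A(\xi)=a(|\xi|)\xi$, and
$$m=|V|=b(|\nabla u|).$$
The functions $V$, $m$ and $f$ are extended by $0$ outside $\Om$. Weak solutions are taken in the Orlicz--Sobolev space $W^{1,\Phi}$, and $T_k$ denotes truncation at the levels $\pm k$. We omit $dx$ and $d\hh$ from integrals.

In Sections \ref{diff}--\ref{local}, $1<p_0\leq p$ stand for any numbers such that $p_0-1\leq tb'(t)/b(t)\leq p-1$. Constants depend on $a$ only through these numbers, and are called \emph{structural} if they depend only on $n,p_0,p$. One has
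\begin{equation}\label{growth}
k^{p_0-1}b(t)\leq b(kt)\leq k^{p-1}b(t)\qquad\text{for }k\geq1 .
\end{equation}
Distinguishing cases according to the size of $y/t$ gives, for $0<\ep\leq1$,
\begin{equation}\label{young}
b(t)y\leq\ep\Phi(t)+\ep^{1-p}\Phi(y),\qquad b(y)t\leq\ep\Phi(t)+C_\ep\Phi(y).
\end{equation}

We call $a$ \emph{regular} if it is smooth, and constant near $0$. Suppose that $a$ is regular and $f$ is smooth. Weak solutions then have a H\"older continuous gradient in the interior, and up to any smooth portion of the boundary carrying a homogeneous Dirichlet or Neumann condition \cite[Theorems 1.1--1.3]{An}. By the linear theory, they are smooth there. The next two lemmas deal with such solutions, and with the field
$$X=(V\cdot\nabla)V+fV .$$
For $\omega=1$, the first one is essentially \cite[Lemma 3.1]{CM}; see also \cite{GM}. The exponent $\frac{n-2}{n-1}$ is that of the refined Kato inequality. Its link with the Willmore energy is known from \cite{AM}.

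\begin{lemma}\label{point}
Let $\gamma>\frac{n-2}{n-1}$. Let $\omega$ be Lipschitz on $[0,\infty)$, positive and piecewise $C^1$ on $(0,\infty)$, with $\gamma-2\leq t\omega'(t)/\omega(t)\leq1$. Then
$$\dv(\omega(m)X)\geq\omega(m)\big(c|\nabla V|^2-Cf^2\big)\quad\text{a.e.},$$
where $c,C>0$ depend only on $n,p_0,p,\gamma$.
\end{lemma}
\pf{} Both sides vanish a.e.\ in $\{m=0\}$. At a point where $m>0$, choose coordinates such that $V=me_n$. Write $V_{ij}=\partial V_i/\partial x_j$ and $\varkappa=|\nabla u|b'(|\nabla u|)/m$. The block $S=(V_{ij})_{i,j<n}$ is symmetric, $V_{nj}=\varkappa V_{jn}$ for $j<n$, and $m_{x_j}=V_{nj}$ for all $j$. Moreover, $\dv X=\sum_{i,j}V_{ij}V_{ji}-f^2$. With $\beta=2+m\omega'(m)/\omega(m)\in[\gamma,3]$, we find that
$$\frac{\dv(\omega(m)X)}{\omega(m)}=|S|^2+(\beta-1)V_{nn}^2+\frac\beta\varkappa\sum_{j<n}V_{nj}^2+(\beta-2)fV_{nn}-f^2 .$$
Now $|S|^2\geq(V_{nn}+f)^2/(n-1)$ by the equation, and $\frac1{n-1}+\gamma-1>0$. The conclusion follows from Young's inequality.\qed

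\begin{lemma}\label{bdry}
Let $u$ be a solution in an open set $D$, smooth up to a smooth relatively open portion $\Gamma$ of $\partial D$. If $\partial u/\partial\nu=0$ on $\Gamma$, then $X\cdot\nu=-\mathcal B(V,V)$ there. If $u=0$ on $\Gamma$, then $X\cdot\nu=-Hm^2$ there, and
\begin{equation}\label{flux}
\int_\Gamma m\varphi\leq\int_D|f|\varphi-\int_D\operatorname{sign}(u)\,V\cdot\nabla\varphi
\end{equation}
for every nonnegative $\varphi\in C_0^\infty(\R^n)$ vanishing near $\partial D\setminus\Gamma$.
\end{lemma}
\pf{} In the first case, differentiate the identity $V\cdot\nu=0$ along the tangent field $V$. In the second case $V=(V\cdot\nu)\nu$ on $\Gamma$, whence $X\cdot\nu=-(V\cdot\nu)\dv_\Gamma V=-Hm^2$. The test function $\varphi T_k(u)/k$ yields
$$\frac1k\int_{\{|u|<k\}}\varphi\,m|\nabla u|=\int_D(f\varphi-V\cdot\nabla\varphi)\frac{T_k(u)}k .$$
Let $k\to0$. Integration along the normals to $\Gamma$ and Fatou's lemma show that the lower limit of the left-hand side is at least $\int_\Gamma m\varphi$.\qed

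To use these formulas in Lipschitz domains, we need an approximation which respects the one-sided conditions \eqref{curv}.

\begin{lemma}\label{graph}
Let $U\Subset U'$ be balls in $\R^{n-1}$. Let $\phi$ be Lipschitz and satisfy one of the inequalities \eqref{curv} in $U'$, with $0\leq h\in L^s(U')$ and $s>1$. Then there exist smooth, uniformly Lipschitz functions $\phi_j$ such that $\phi_j\to\phi$ uniformly and $\nabla\phi_j\to\nabla\phi$ a.e.\ in $U$. They satisfy the same inequality in $U$ with functions $h_j\geq0$ such that $h_j\rightharpoonup\bar h\leq h$ in $L^s(U)$.
\end{lemma}
\pf{} For the second inequality, mollify $\phi$ and $h$. For the first one, extend $\phi$ to a periodic function with some Lipschitz constant $L$. Let $P$ be the gradient of a smooth function, with $cI\leq\nabla P\leq CI$ and $P(\xi)=\xi(1+|\xi|^2)^{-1/2}$ for $|\xi|\leq L$. For $0<\ep<1$, let $\psi=\psi_\ep$ be the periodic solution to
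$$\psi-\ep\dv P(\nabla\psi)=\phi .$$
Comparison with translates gives $|\nabla\psi|\leq L$, and $\psi\in C^2$ by elliptic regularity. On testing with $\psi-\phi$ we obtain
$$\ep^{-1}\|\psi-\phi\|_2^2+c\|\nabla(\psi-\phi)\|_2^2\leq-\int P(\nabla\phi)\cdot\nabla(\psi-\phi).$$
The right-hand side is bounded, so $\psi\to\phi$ uniformly as $\ep\to0$. It therefore tends to $0$, and $\nabla\psi\to\nabla\phi$ in $L^2$.

The Lipschitz function $g=\mathcal M\psi=(\psi-\phi)/\ep$ satisfies $g-\ep\dv(A\nabla g)\leq h$ in $U'$, for a measurable symmetric matrix $A$ with $cI\leq A\leq CI$. Fix $k>4s$ and $0\leq\eta\in C_0^\infty(U')$. Test with $\eta^k((g_++\delta)^{s-1}-\delta^{s-1})$ and let $\delta\to0$. This gives
$$\int\eta^kg_+^s\leq\int\eta^khg_+^{s-1}+C\ep\int\eta^{k-2}g_+^s .$$
Since $\ep\eta^{k-2}\leq\sqrt\ep\,\eta^k+\ep^{k/4}$ and $|g|\leq C/\ep$, we infer that $\limsup_{\ep\to0}\int\eta^kg_+^s\leq\int\eta^kh^s$. As $\eta$ is arbitrary, $g_+$ is bounded in $L^s(U)$ and its weak limits do not exceed $h$. It remains to select a sequence $\ep_j\to0$, and to approximate $\psi_{\ep_j}$ in $C^2$ by smooth functions.\qed

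\begin{proposition}\label{reilly}
Let $\Om$ be a bounded Lipschitz open set, let $h\in L^s(\dOm)$ with $s>1$, and let $f\in C_0^\infty(\Om)$. Assume that $a\in C^\infty(0,\infty)$ and that $b(t)=O(t^{1/(6s')})$ as $t\to\infty$, where $s'=\frac s{s-1}$. Let $u$ be the weak solution to \eqref{dir} with $H\geq-h$, or to \eqref{neu} with $\mathcal B\geq-h$. Then $V\in W^{1,2}(\Om)$ and
\begin{equation}\label{R}
\int_\Om|\nabla V|^2\leq C\int_\Om f^2+C\int_\dOm hm^2
\end{equation}
for a structural constant $C$. In the Dirichlet case, \eqref{flux} holds with $D=\Om$ and $\Gamma=\dOm$.
\end{proposition}
\pf{} \emph{Step 1.} Near a boundary point, consider a set
$$D=\{x:\ x'\in U,\ \phi(x')-\rho<x_n<\phi(x')\}\subset\Om,$$
with upper boundary $\Gamma$. With $\phi_j$ as in Lemma \ref{graph}, define the volume preserving maps $\Psi_j(x)=(x',x_n+\phi_j(x')-\phi(x'))$. Put $D_j=\Psi_j(D)$, $\Gamma_j=\Psi_j(\Gamma)$ and $\tilde u_j=u\circ\Psi_j^{-1}$. The matrices $Q_j=(\nabla\Psi_j)^{-T}$ converge to $I$ boundedly a.e. By cutting off $ta'/a$ near $0$, choose regular functions $a_j$ that agree with $a$ on $[1/j,\infty)$ and have indices between $\min\{i_a,0\}$ and $\max\{s_a,0\}$. The corresponding fields $\A_j$ tend to $\A$ uniformly.

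Let $u_j$ solve $-\dv\A_j(\nabla u_j)=f$ in $D_j$, with $u_j=\tilde u_j$ on $\partial D_j\setminus\Gamma_j$ and with the homogeneous Dirichlet or Neumann condition on $\Gamma_j$. By minimality, the energies $\int_{D_j}\Phi(|\nabla u_j|)$ are bounded. Test the equation for $u_j$ with $u_j-\tilde u_j$, and that for $u$ with $w_j=(u_j-\tilde u_j)\circ\Psi_j$. We get
\begin{multline*}
\int_{D_j}\big(\A_j(\nabla u_j)-\A(\nabla\tilde u_j)\big)\cdot\nabla(u_j-\tilde u_j)\\
=\int_D(f\circ\Psi_j-f)w_j-\int_D\big(Q_j^T\A(Q_j\nabla u)-\A(\nabla u)\big)\cdot\nabla w_j .
\end{multline*}
The right-hand side tends to $0$, by H\"older's inequality in Orlicz spaces and dominated convergence. Write $V_j=\A_j(\nabla u_j)$. The strict monotonicity of $\A$ implies that, along a subsequence, $V_j\circ\Psi_j\to V$ and $u_j\circ\Psi_j\to u$ a.e.\ in $D$.

\emph{Step 2.} Let $\eta$ be smooth, with $0\leq\eta\leq1$, and vanish near $\partial D\setminus\Gamma$. By Lemmas \ref{point} and \ref{bdry}, for large $j$,
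\begin{equation}\label{Rj}
c\int_{D_j}\eta^2|\nabla V_j|^2\leq C\int_{D_j}\eta^2f^2-\int_{D_j}X_j\cdot\nabla\eta^2+\int_{\Gamma_j}\eta^2h_jm_j^2 .
\end{equation}
Set $q=3s'$. The energy bound and the growth of $b$ show that $m_j$ is bounded in $L^{2q}(D_j)$. Hence, with constants $C'$ independent of $j$,
$$\int_{\Gamma_j}\eta^2m_j^q\leq C'\int_{D_j}|(\eta^2m_j^q)_{x_n}|\leq C'\big(1+\|\eta\nabla V_j\|_2\big).$$
Since $h_jm_j^2\leq h_j^s+m_j^q+1$, the right-hand side of \eqref{Rj} admits a bound of the same form. Thus $\|\eta\nabla V_j\|_2$ is bounded.

Consequently, $(\eta V_j)\circ\Psi_j\rightharpoonup\eta V$ in $W^{1,2}(D)$, and $V_j\circ\Psi_j\to V$ in $L^2(D)$. The traces of $(\eta m_j)\circ\Psi_j$ converge in $L^2(\Gamma)$ and are bounded in $L^q(\Gamma)$, so they converge in $L^{2s'}(\Gamma)$. We may therefore pass to the limit in \eqref{Rj}, and obtain the same inequality for $u$, $D$ and $h$. In the Dirichlet case \eqref{flux} passes to the limit as well, because $V=0$ a.e.\ in $\{u=0\}$.

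The same argument applies to interior balls $D$, with $\Gamma=\emptyset$ and $\Psi_j$ the identity. Add the resulting inequalities over a partition of unity $\{\eta_i^2\}$. The terms containing $\nabla\eta_i^2$ cancel, and the assertions follow.\qed

\section{Trace inequalities}

In this section $\Om$ is a bounded Lipschitz open set. We consider any pair of functions $0\leq m\in W^{1,2}(\Om)$ and $G\in L^2(\Om)$ such that $G\geq|\nabla m|$ and
\begin{equation}\label{F}
\int_\dOm m\varphi\leq C_0\int_\Om(G\varphi+m|\nabla\varphi|)\qquad\text{for }0\leq\varphi\in W^{1,2}(\Om).
\end{equation}
For the Neumann problem we shall take $G=|\nabla m|+m$. Then \eqref{F} is the trace inequality in $W^{1,1}(\Om)$, with $C_0=C_0(\Om)$. For the Dirichlet problem we shall take $G=|\nabla m|+|f|$. Then \eqref{flux} gives \eqref{F} with $C_0=1$, whatever $\Om$ is. This is how the Lipschitz character is eliminated.

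By \eqref{F}, the extension of $m\varphi$ by $0$ has total variation
\begin{equation}\label{BV}
|D(m\varphi)|(\R^n)=\int_\Om|\nabla(m\varphi)|+\int_\dOm m\varphi\leq(1+C_0)\int_\Om(G\varphi+m|\nabla\varphi|).
\end{equation}
We combine this with isoperimetric inequalities in $\R^n$, as in Maz'ya's Sobolev inequality for arbitrary domains \cite{Ma}. In Lemmas \ref{sob} and \ref{trace}, $C=C(n,C_0)$.

\begin{lemma}\label{sob}
Let $\omega$ be bounded and Lipschitz on $[0,\infty)$, positive on $(0,\infty)$, with $|t\omega'(t)|\leq2\omega(t)$. Then $F=\omega(m)m^2$ satisfies
\begin{equation}\label{S}
\|F\|_{L^{\frac n{n-2}}(\Om)}+\|F\|_{L^{\frac{n-1}{n-2}}(\dOm)}\leq C\int_\Om\omega(m)G^2 .
\end{equation}
Moreover, for every $h\geq0$,
\begin{equation}\label{S2}
\int_\dOm hm^2\leq C\|h\|_{L^{n-1,\infty}(\dOm)}\int_\Om G^2 .
\end{equation}
\end{lemma}
\pf{} On replacing $\omega(t)$ with $\min\{\omega(t),kt^{-2}\}$ and letting $k\to\infty$ at the end, we may assume that $F$ is bounded. Choose $\varphi=F^{\frac{n-1}{n-2}}/m=F^{\frac n{2(n-2)}}\omega(m)^{\frac12}$. This is a Lipschitz function of $m$, and $m|\nabla\varphi|\leq C\varphi G$. By \eqref{BV} and the Sobolev inequality in $BV(\R^n)$,
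$$\Big(\int_\Om F^{\frac n{n-2}}\Big)^{\frac{n-1}n}+\int_\dOm F^{\frac{n-1}{n-2}}\leq C\Big(\int_\Om F^{\frac n{n-2}}\Big)^{\frac12}\Big(\int_\Om\omega(m)G^2\Big)^{\frac12},$$
which implies \eqref{S}. The choice $\omega(m)=\min\{m^2t^{-4},m^{-2}\}$, with $t>0$, then gives
$$\int_{\dOm\cap\{m>t\}}h\leq C\|h\|_{L^{n-1,\infty}(\dOm)}\int_\Om\min\{m^2t^{-4},m^{-2}\}G^2 .$$
Multiply by $t$ and integrate over $(0,\infty)$ to obtain \eqref{S2}.\qed

For a function $g$ on $\Om$, extended by $0$, define the truncated maximal function
$$M_\sigma g(x,r)=\sup_{t\geq r}\,t^{\sigma-n}\int_{B_t(x)}|g| .$$
The following inequality separates small scales from large ones, in the spirit of Hedberg \cite{He}.

\begin{lemma}\label{trace}
For every $\ep>0$ and every measurable $h:\dOm\to[0,\infty)$,
\begin{equation}\label{TR}
\int_\dOm hm^2\leq C\ep\int_\Om G^2+C\int_{\{h>0\}}h(x)\,M_0m\big(x,\ep/h(x)\big)^2 .
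\end{equation}
\end{lemma}
\pf{} Both sides increase with $h$, so we may assume that $h$ is bounded. For $h(x)>0$, put $r(x)=\ep/h(x)$ and $N(x)=M_0m(x,r(x))$. Let $\delta>0$ be a small constant. For $t>0$, set
$$E_t=\{x\in\dOm:\ h(x)>0,\ N(x)\leq\delta t,\ m(x)>2t\}.$$
Suppose that $E_t\neq\emptyset$, and define $\varrho(y)=\inf_{x\in E_t}(r(x)+|x-y|)$. This function is $1$-Lipschitz, is bounded away from $0$, and does not exceed $r$ on $E_t$. For each $y$ there exists $x\in E_t$ with $r(x)+|x-y|\leq2\varrho(y)$. The ball $B^y=B_{\varrho(y)/2}(y)$ is contained in $B_{3\varrho(y)}(x)$, and hence
\begin{equation}\label{dens}
|\{m>t\}\cap B^y|\leq3^n\delta\varrho(y)^n .
\end{equation}
Let $\psi=\min\{1,(m/t-1)_+\}$ and $g=\psi^2/\varrho$, and set
$$I=\int_\Om\frac{\psi^2}{\varrho^2},\qquad J=\int_{\{m>t\}}\frac{G^2}{m^2}.$$
Inequality \eqref{BV} with $\varphi=g/m$ gives $|Dg|(\R^n)\leq C(I+J)$. If $\delta$ is small, then $g$ vanishes on half of $B^y$, by \eqref{dens}. The H\"older and Sobolev--Poincar\'e inequalities yield
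$$\int_{B^y}\frac g\varrho\leq C\delta^{\frac1n}\|g\|_{L^{\frac n{n-1}}(B^y)}\leq C\delta^{\frac1n}|Dg|(B^y).$$
By Besicovitch's covering theorem, $I\leq C\delta^{1/n}|Dg|(\R^n)$. We fix $\delta=\delta(n,C_0)$ so that this term can be absorbed. Then
$$\frac1\ep\int_{E_t}h\leq\int_\dOm g\leq|Dg|(\R^n)\leq CJ .$$
Multiplying by $t$ and integrating over $(0,\infty)$, we arrive at
$$\int_{\{h>0\}} h\Big(\frac{m^2}4-\frac{N^2}{\delta^2}\Big)_+\leq C\ep\int_\Om G^2 ,$$
and \eqref{TR} follows.\qed

We also need a variant of the weighted inequality for fractional maximal functions \cite{Sa}.

\begin{lemma}\label{max}
Let $s>1$, $\sigma=\frac{s+1}2$ and $0<\ep\leq1$. Then
$$\int_{\{h>0\}}h(x)^s\,M_\sigma f\big(x,\ep/h(x)\big)^2\leq C(n,s,\ep)\,[h]_s\int_\Om f^2 .$$
\end{lemma}
\pf{} Let $t(x)\geq\ep/h(x)$ be measurable and finite. Put $Tf(x)=t(x)^{-n}\int_{B_{t(x)}(x)}|f|$ and $d\mu=t^{s+1}h^sd\hh$. It suffices to show that $\int(Tf)^2d\mu\leq C[h]_s\|f\|_2^2$, with $C$ independent of the function $t$.

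Let $k>0$. Vitali's lemma provides disjoint balls $B_{t_i}(x_i)$, with $t_i=t(x_i)$ and $Tf(x_i)>k$, such that each point $x$ of $\{Tf>k\}$ lies in some $B_{5t_i}(x_i)$ with $t(x)\leq2t_i$. At such a point $h(x)\geq\ep/(2t_i)$. The definition of $[h]_s$, used with the radii $5t_i/\ep$, gives
$$\mu(\{Tf>k\})\leq C[h]_s\sum_it_i^n\leq C[h]_s\|f\|_1/k .$$
Since $T$ is also bounded on $L^\infty$, Marcinkiewicz interpolation concludes the proof.\qed

\section{Local first-order estimates}\label{local}

We shall repeatedly use the following scaling. Given $R,\kappa>0$, the equation and the bounds \eqref{growth} are preserved if $u(x)$, $b(t)$, $f(x)$ are replaced by $u(Rx)/(\kappa R)$, $b(\kappa t)/b(\kappa)$, $Rf(Rx)/b(\kappa)$. The new function $b$ satisfies $b(1)=1$.

If $z\geq0$ vanishes on $\partial B_1$, or on half of $B_1$, then
\begin{equation}\label{modular}
\|\Phi(z)\|_{L^{\frac n{n-1}}(B_1)}\leq C\int_{B_1}\Phi(|\nabla z|).
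\end{equation}
This follows from the Sobolev inequality in $W^{1,1}$ applied to $\Phi(z)$, and from \eqref{young}. The next lemma is the truncation argument of \cite{BG,BBGGPV}.

\begin{lemma}\label{BG}
There exists a structural $q>1$ with the following property. Let $w\in W^{1,\Phi}(B_R)$ have median $0$, and suppose that
$$\int_{B_R\cap\{|w|<k\}}\Phi(|\nabla w|)\leq LkR^{n-1}b(\kappa)\qquad\text{for all }k\geq\kappa R.$$
Then $R^{-n}\int_{B_R}\big(b(|\nabla w|)+b(|w|/R)\big)^q\leq Cb(\kappa)^q$, where $C=C(n,p_0,p,L)$.
\end{lemma}
\pf{} Scale so that $R=\kappa=b(1)=1$. Applying \eqref{modular} to $T_k(w_\pm)$ gives $|\{|w|\geq k\}|\leq Cb(k)^{-\frac n{n-1}}$ for $k\geq1$. Hence
$$|\{|\nabla w|>t\}|\leq Cb(k)^{-\frac n{n-1}}+Ck/\Phi(t).$$
Fix $\theta>0$ such that $\frac n{n-1}(1-\theta(p-1))\geq1+\theta$. For $t\geq1$, choose $k=tb(t)^{-\theta}$. By \eqref{growth}, $b(k)\geq b(t)^{1-\theta(p-1)}\geq1$. Thus $|\{|\nabla w|>t\}|\leq Cb(t)^{-1-\theta}$, and any $q\in(1,1+\theta)$ will do.\qed

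The next estimate is a Morrey type relative of the potential bounds of \cite{KM}. No curvature enters it.

\begin{lemma}\label{decay}
Let $f\in C_0^\infty(\Om)$ and let $u$ be a weak solution. The inequality
\begin{equation}\label{D}
M_0m(x,r)\leq Cr^{1-\sigma}M_\sigma f(x,r)\qquad\text{for }x\in\dOm,\ r>0,
\end{equation}
holds in the following cases.

\noindent{\rm(i)} The problem is \eqref{dir} and $p<\sigma<n$. Here $C=C(n,p_0,p,\sigma)$.

\noindent{\rm(ii)} The problem is \eqref{dir} or \eqref{neu}, $\Om$ is Lipschitz, and $\sigma_0<\sigma<n$, for some $\sigma_0=\sigma_0(\Om,p_0,p)\in(1,p)$. Here $C=C(\Om,p_0,p,\sigma)$.

\noindent Moreover, for both problems in a Lipschitz domain and for every $p$,
\begin{equation}\label{L1}
\|m\|_{L^1(\Om)}\leq C(\Om,p_0,p)\|f\|_{L^1(\Om)} .
\end{equation}
\end{lemma}
\pf{} \emph{Step 1.} Take $x=0$. In case (i), extend $u$ by $0$ and put $\mathbf A=\A$. In case (ii), flatten the boundary by a vertical shear, and extend $u$ and $f$ by odd reflection for \eqref{dir} and by even reflection for \eqref{neu}. The resulting functions, still called $u$ and $f$, satisfy $-\dv\mathbf A(y,\nabla u)=f$ in a ball $B_{R_0}$. Here $\mathbf A(y,\xi)=Q(y)^T\A(Q(y)\xi)$, and $R_0$ and the bounds for $Q^{\pm1}$ depend only on $\Om$. In both cases $\mathbf A$ is monotone. By \eqref{young},
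\begin{equation}\label{mono}
\Phi(|\xi|)\leq C\big(\mathbf A(y,\xi)-\mathbf A(y,\zeta)\big)\cdot(\xi-\zeta)+C\Phi(|\zeta|).
\end{equation}
We use two facts from \cite[Section 1]{Li} about the equation $\dv\mathbf A(y,\nabla v)=0$ in $B_1$. Bounded subsolutions $v\geq0$ satisfy $\sup_{B_{1/2}}v\leq C_\beta(\int_{B_1}v^\beta)^{1/\beta}$ for every $\beta>0$. Bounded solutions satisfy $\operatorname{osc}_{B_\rho}v\leq C\rho^\alpha\operatorname{osc}_{B_{1/2}}v$ for $\rho\leq\frac12$, with some $\alpha\in(0,1)$. The constants depend only on $n,p_0,p$, on the bounds for $Q^{\pm1}$, and on $\beta$ where indicated. In case (ii) we set $\sigma_0=1+(1-\alpha)(p-1)$. In case (i) we put $\alpha=0$ instead. Define
$$E(R)=R^{-n}\min_c\int_{B_R}\big(b(|\nabla u|)+b(|u-c|/R)\big),$$
where only $c=0$ is allowed in case (i). We claim that, for a suitable small $\theta$,
\begin{equation}\label{step}
E(\theta R)\leq\tfrac12\theta^{1-\sigma}E(R)+CR^{1-n}\int_{B_R}|f| ,
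\end{equation}
with the restriction $R\leq R_0$ in case (ii).

\emph{Step 2.} Let $\delta=2\theta\leq\frac14$ be a power of $\frac12$. After scaling and subtracting a constant, we may assume that $R=2$, that the minimum in $E(2)$ is attained at $c=0$, and that
$$E(2)+\delta^{-n}\int_{B_2}|f|=b(1)=1 .$$
Testing with $\eta T_k(u)$, where $\eta$ is a cut-off function, gives $\int_{B_1\cap\{|u|<k\}}\Phi(|\nabla u|)\leq Ck$. Let $v$ solve the homogeneous equation with the boundary values of $u$, in $\Om\cap B_1$ in case (i) and in $B_1$ in case (ii). In case (i), extend $v$ by $0$. Since $f$ is bounded, so are $u$ and $v$. In both cases $v_\pm$ are subsolutions in $B_1$.

Put $w=u-v$ and $\mathcal D=(\mathbf A(y,\nabla u)-\mathbf A(y,\nabla v))\cdot\nabla w$. For any bounded interval $I$, the test function $\int_0^w\chi_I$ yields
\begin{equation}\label{slice}
\int_{B_1\cap\{w\in I\}}\mathcal D\leq\delta^n|I| .
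\end{equation}
The function $z=(T_k|w|-T_k|u|)_+$ vanishes on $\partial B_1$ and on $\{|u|\geq k\}$. By \eqref{mono} and \eqref{slice}, $\int_{B_1}\Phi(|\nabla z|)\leq Ck$. Hence \eqref{modular} gives $|\{|w|\geq k,\ |u|\leq k/2\}|\leq C/b(k)$. Also $|\{|u|>k/2\}|\leq C/b(k)$, since $E(2)\leq1$. Therefore $|\{|v|>2k\}|\leq Ck^{1-p_0}$ for $k\geq1$. The local maximum principle with $\beta=(p_0-1)/2$ shows that $|v|\leq C$ in $B_{1/2}$.

Let $\delta\leq\rho\leq\frac14$ and $\kappa=\rho^{\alpha-1}$. Then $\operatorname{osc}_{B_{2\rho}}v\leq C\kappa\rho$. Caccioppoli's inequality, applied to $v_\pm$ in case (i) and to $v-v(0)$ in case (ii), gives $\int_{B_\rho}\Phi(|\nabla v|)\leq C\rho^n\Phi(\kappa)$. Let $c_\rho$ be a median of $u$ in $B_\rho$, and let $k\geq\kappa\rho$. On $B_\rho\cap\{|u-c_\rho|<k\}$, the values of $w$ lie in an interval of length $Ck$. By \eqref{mono} and \eqref{slice},
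$$\int_{B_\rho\cap\{|u-c_\rho|<k\}}\Phi(|\nabla u|)\leq Ck\delta^n+C\rho^n\Phi(\kappa)\leq Ck\rho^{n-1}b(\kappa).$$
Lemma \ref{BG} now implies that
\begin{equation}\label{med}
\rho^{-n}\int_{B_\rho}\big(b(|\nabla u|)+b(|u-c_\rho|/\rho)\big)\leq Cb(\rho^{\alpha-1}),
\end{equation}
with $C$ independent of $\delta$. In case (ii), this gives $E(\delta)\leq C\delta^{1-\sigma_0}$.

In case (i), \eqref{med} implies that $|B_\rho\cap\{|u-c_\rho|>k\}|\leq Ck^{1-p_0}\rho^n$ for $k\geq1$. Hence $|c_{\rho/2}-c_\rho|\leq C$. As $|c_{1/4}|\leq C$, we get $|c_\delta|\leq C\log\frac1\delta$, and so $E(\delta)\leq C(\frac1\delta\log\frac1\delta)^{p-1}$. In either case \eqref{step} follows if $\delta$ is small enough.

\emph{Step 3.} Iteration of \eqref{step} gives
$$r^{\sigma-1}E(r)\leq R^{\sigma-1}E(R)+C\sup_{r\leq t\leq R}t^{\sigma-n}\int_{B_t}|f|\qquad\text{for }R=\theta^{-j}r .$$
In case (i), the first term on the right tends to $0$ as $R\to\infty$, because $u$ has compact support. This bounds $r^{-n}\int_{B_r}m$ by the right-hand side of \eqref{D}. The latter is nonincreasing in $r$, and \eqref{D} follows.

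In case (ii), the original solution satisfies $\int_{\{u\in I\}}\Phi(|\nabla u|)\leq|I|\|f\|_1$ for every interval $I$. Lemma \ref{BG} gives $E(R_0)\leq C\|f\|_1$ and, by a finite covering of $\overline\Om$, also \eqref{L1}. Note that $\|f\|_1\leq\max\{r,d_\Om\}^{n-\sigma}M_\sigma f(x,r)$. For small $r$, stop the iteration at $R\in(\theta R_0,R_0]$ and return to the original coordinates. For the remaining $r$, use \eqref{L1}. We conclude as in case (i).\qed

The last two lemmas of this section serve for Theorem \ref{T3}. In them, $\Om$ is smooth and satisfies \eqref{will}, $K=\R^n\setminus\Om$, and constants may also depend on $\lambda$ and on an upper bound for $d_\Om/r_0$. The first lemma says that $K$ is uniformly thick. It rests on the normal map argument of Heintze and Karcher \cite{HK}, and is the only place where the value $W_n$ matters.

\begin{lemma}\label{thick}
There exist $\Theta\geq8$ and $C$ such that, for all $x\in K$ and $r>0$, the set $K$ meets $B_{\Theta r}(x)\setminus B_r(x)$, and
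\begin{equation}\label{P}
r^{-n}\int_{B_r(x)}z\leq C\Big(r^{p_0-n}\int_{B_r(x)}|\nabla z|^{p_0}\Big)^{1/p_0}
\end{equation}
for every Lipschitz function $z\geq0$ vanishing on $K$.
\end{lemma}
\pf{} Let $d=\operatorname{dist}(\cdot,K)$. We first show that
\begin{equation}\label{tube}
|\{d<\theta r\}\cap B_r(x)|\geq c\theta r^n\qquad\text{for }x\in K,\ r>0,\ 0<\theta<1 .
\end{equation}
Let $4t\leq r_0$. Denote by $\Sigma$ the set of pairs $(y,\tau)$ with $y\in\dOm\cap B_{2t}(x)$, $0<\tau<t$ and $d(y-\tau\nu(y))=\tau$. The image of $\Sigma$ under the map $(y,\tau)\mapsto y-\tau\nu(y)$ covers $\Om\cap B_t(x)$. The Jacobian is $J(y,\tau)=\prod_i(1-\tau k_i(y))$, where $k_i$ are the principal curvatures. All factors are nonnegative on $\Sigma$. Thus $J^{1/(n-1)}$ is concave in $\tau$, with derivative $-H/(n-1)$ at $0$, and
$$J(y,\tau)^{\frac1{n-1}}\leq J(y,\theta\tau)^{\frac1{n-1}}+\frac{\tau H^-(y)}{n-1}\qquad\text{on }\Sigma .$$
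The map $(y,\tau)\mapsto y-\theta\tau\nu(y)$ is injective on $\Sigma$ and has Jacobian $\theta J(y,\theta\tau)$. It takes values in the set $Z=\{d<\theta t\}\cap B_{3t}(x)$, which also contains $K\cap B_t(x)$. Minkowski's inequality in $L^{n-1}(\Sigma)$ and \eqref{will} give
$$|B_t|^{\frac1{n-1}}\leq|K\cap B_t(x)|^{\frac1{n-1}}+|\Om\cap B_t(x)|^{\frac1{n-1}}\leq2(|Z|/\theta)^{\frac1{n-1}}+(\lambda|B_t|)^{\frac1{n-1}} .$$
Since $\lambda<1$, this proves \eqref{tube} for $r\leq3r_0/4$. The range $r\leq2d_\Om$ follows on reducing $c$. For larger $r$, the set $K$ fills half of $B_r(x)$.

If $K$ missed $B_{\Theta r}(x)\setminus B_r(x)$, then $\{d<r\}\cap B_{\Theta r/2}(x)$ would be contained in $B_{2r}(x)$. For large $\Theta$ this contradicts \eqref{tube}.

Next, let $\theta\leq\frac12$. By \eqref{tube}, a maximal $8\theta r$-separated subset of $K\cap B_{2r}(x)$ has at least $c\theta^{1-n}$ points. The balls of radius $4\theta r$ around them are disjoint and lie in $B_{4r}(x)$. Put $I(x,r)=r^{p_0-n}\int_{B_{4r}(x)}|\nabla z|^{p_0}$. One of these points, say $\bar x$, satisfies $I(\bar x,\theta r)\leq C\theta^{p_0-1}I(x,r)$. Fix $\theta$ so that $C\theta^{p_0-1}\leq\frac12$, and repeat the selection. We obtain nested balls shrinking to a point of $K$, where $z$ vanishes. By Poincar\'e's inequality, the averages of $z$ over the $j$-th and the $(j+1)$-th ball differ by at most $C(2^{-j}I(x,r))^{1/p_0}$. Summation gives \eqref{P} with $4r$ in place of $r$.\qed

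Near a small spherical hole, $m$ can behave like $|x|^{1-n}$. Thickness excludes this rate.

\begin{lemma}\label{gain}
Let $a$ be regular, let $f\in C_0^\infty(\Om)$, and let $u$ solve \eqref{dir}. There exist $\tau\in(0,1]$ and $C$ such that, for $x\in\dOm$ and $0<r\leq R$,
\begin{equation}\label{G}
\frac1r\int_{B_r(x)}m\leq C\Big(\frac rR\Big)^\tau\frac1R\int_{B_R(x)}m+CR^{\frac n2}\|f\|_{L^2(\Om)} .
\end{equation}
\end{lemma}
\pf{} Take $x=0$, and let $U=|u|$, extended by $0$. This is a Lipschitz function. By \eqref{flux}, the formula
\begin{equation}\label{mu}
\int\varphi\,d\mu=\int|f|\varphi-\int\A(\nabla U)\cdot\nabla\varphi
\end{equation}
defines a nonnegative measure $\mu$ on $\R^n$. By mollification, \eqref{mu} holds for Lipschitz $\varphi$ with compact support. Put $A=B_\Theta\setminus B_1$, $A'=B_{2\Theta}\setminus B_{1/2}$ and $A''=B_{\Theta^2}\setminus B_{1/\Theta}$. We claim that, for every $\ep>0$,
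\begin{equation}\label{ann}
\int_Am\leq C_\ep\,\mu(A'')+\ep\int_{B_{2\Theta}}(m+|f|).
\end{equation}
By scaling, it suffices to prove this with $1$ in place of $\mu(A'')$, under the assumption $\mu(A'')\leq b(1)=1$. Let $\eta$ be a cut-off function supported in $A''$ and equal to $1$ on $A'$. Choose $\varphi=\eta^p/b(1+U)$ in \eqref{mu}. Then
$$(p_0-1)\int\eta^p\frac{\Phi(|\nabla U|)}{\Phi(1+U)}\leq1+C\int\eta^{p-1}\frac{b(|\nabla U|)(1+U)}{\Phi(1+U)} .$$
The first inequality in \eqref{young}, with a small multiple of $\eta$ as parameter, gives $\int_{A'}\Phi(|\nabla U|)/\Phi(1+U)\leq C$. By \eqref{growth}, $\int_{A'}|\nabla\log(1+U)|^{p_0}\leq C$. The annulus $A'$ contains a ball of radius $\frac12$ centered on $K$. Hence \eqref{P} and Poincar\'e's inequality in $A'$ give $\int_{A'}\log(1+U)\leq C$. Therefore
$$|A\cap\{|\nabla U|>t\}|\leq\frac C{\log(1+k)}+\frac{C\Phi(1+k)}{\Phi(t)}\qquad\text{for }k,t>0 .$$
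So $|A\cap\{m>t\}|\to0$ as $t\to\infty$, at a rate that depends only on the admissible parameters.

On the other hand, testing with a cut-off function times $\int_0^u\chi_I$ gives $\int_{B_\Theta\cap\{u\in I\}}\Phi(|\nabla u|)\leq C|I|\int_{B_{2\Theta}}(m+|f|)$ for every interval $I$. By Lemma \ref{BG}, $\|m\|_{L^q(B_\Theta)}\leq C\int_{B_{2\Theta}}(m+|f|)$. Inequality \eqref{ann} follows on splitting $A$ at a large level of $m$ and using H\"older's inequality.

For $j\in\mathbb Z$, put $R_j=\Theta^jr$, $e_j=R_j^{-1}\int_{B_{R_j}}m$ and $F_j=R_j^{n/2}\|f\|_2$. The rescaled form of \eqref{ann}, with a fixed small $\ep$, implies that
$$e_j\leq\tfrac18(e_{j-1}+e_{j+1})+C\mu(B_{R_{j+1}}\setminus B_{R_{j-2}})+CF_j .$$
By \eqref{mu}, $\mu(B_{R_{j+1}})\leq Ce_{j+2}+CF_j$. Also $e_{j+1}\leq\Theta e_{j+2}$. The sums $S_j=\sum_{i\leq j}e_i$ are finite because $m$ is bounded, and we obtain
$$S_j\leq Ce_{j+2}+CF_j\leq C(S_{j+2}-S_j)+CF_j .$$
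Hole filling gives $S_j\leq\vartheta S_{j+2}+F_j$ with $\vartheta<1$. Thus $e_0\leq C\vartheta^ie_{2i+2}+CF_{2i}$ for $i\geq0$. Choose the largest $i$ with $R_{2i+2}\leq R$ to get \eqref{G}. If there is no such $i$, then \eqref{G} is trivial.\qed

\section{Global estimates}\label{global}

We recall the facts on generalized solutions that are needed here; see \cite{CM1} and \cite[Section 4]{CM}. Problem \eqref{dir} in a bounded open set, and problem \eqref{neu} in a bounded Lipschitz domain, have a unique generalized solution $u$, up to additive constants in the latter case. Let $f_k\in C_0^\infty(\Om)$ tend to $f$ in $L^2(\Om)$, with zero mean in the case of \eqref{neu}. Then a subsequence of the corresponding weak solutions satisfies $\nabla u_k\to\nabla u$ a.e., where $\nabla u$ is defined through the truncations of $u$. By weak compactness, it therefore suffices to prove the upper estimates for $f\in C_0^\infty(\Om)$, and we assume this from now on. The lower estimate in \eqref{est} follows from $f=-\dv V$.

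\medskip
\pf{ of Theorems \ref{T1} and \ref{T2}} \emph{Step 1.} We reduce to the setting of Proposition \ref{reilly}. Let
$$p=2+s_a,\qquad s_0=\min\{p,\tfrac32\},\qquad p_0=\min\{2+i_a,\,1+\tfrac1{6s_0'}\}.$$
Choose smooth functions $\vartheta_k:(0,\infty)\to[p_0-2,p-2]$, each equal to $p_0-2$ near infinity, which converge locally uniformly to $ta'(t)/a(t)$. Set
$$a_k(t)=a(1)\exp\int_1^t\vartheta_k(\tau)\frac{d\tau}\tau .$$
These functions satisfy the assumptions of Proposition \ref{reilly} with $s=s_0$. The fields $\A_k$ and their inverses converge locally uniformly to $\A$ and $\A^{-1}$. The corresponding solutions $u_k$, normalized to have zero mean in the Neumann case, have bounded energies. Hence a subsequence converges weakly in $W^{1,p_0}(\Om)$ to some $\bar u$.

Suppose that the asserted estimate holds for $\A_k(\nabla u_k)$, uniformly in $k$. Along a subsequence these fields converge weakly in $W^{1,2}(\Om)$ and a.e., and so $\nabla u_k\to\nabla\bar u$ a.e. By Fatou's lemma, $\bar u\in W^{1,\Phi}(\Om)$. It is a weak solution to the original problem, and uniqueness gives $\nabla\bar u=\nabla u$. The estimate thus passes to $V$. In the following steps we may consequently assume that $a=a_k$, provided that constants depend on $a$ only through $p_0$ and $p$.

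\emph{Step 2.} Let $G$ be as described after \eqref{F}. Then
$$\|G\|_2\leq C(\|\nabla V\|_2+\|f\|_2).$$
Here $C=1$ in the Dirichlet case. In the Neumann case we use Poincar\'e's inequality and \eqref{L1}.

For Theorem \ref{T1}, fix $\sigma$ with $\max\{\sigma_0,\frac{p+1}2\}<\sigma<p$, where $\sigma_0$ is given by Lemma \ref{decay}(ii). For Theorem \ref{T2}(i), fix $\sigma\in(p,\frac n2)$ and use Lemma \ref{decay}(i). Let $s=2\sigma-1$. In both cases $p<s<n-1$, and in the first one $s<2p-1$. By \eqref{morrey}, we need only assume that $[h]_s<\infty$. Then $h\in L^{s_0}(\dOm)$, and Proposition \ref{reilly} applies. Combining it with Lemmas \ref{trace}, \ref{decay} and \ref{max}, we find for $0<\ep\leq1$ that
\begin{align*}
\|\nabla V\|_2^2&\leq C\|f\|_2^2+C\ep\|G\|_2^2+C\ep^{2-2\sigma}\int_{\{h>0\}}h^{2\sigma-1}M_\sigma f(x,\ep/h)^2\\
&\leq C\ep\|\nabla V\|_2^2+C_\ep(1+[h]_s)\|f\|_2^2 .
\end{align*}
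The left-hand side is finite, so the first term on the right can be absorbed. The norms of $V$ itself are bounded by \eqref{S} with $\omega=1$. This proves Theorem \ref{T1}. In the setting of Theorem \ref{T2}(i), $C_0=1$ and none of the constants depends on $\Om$. That assertion follows from \eqref{morrey}.

\emph{Step 3.} We prove Theorem \ref{T2}(ii). Choose $r$ such that $\|h\|_{L^{n-1,\infty}(\dOm\cap B_r(x))}<c$ for all $x\in\dOm$. Take finitely many smooth functions $\eta_i\geq0$, supported in such balls, with $\sum\eta_i^2\leq1$ and with equality on $\dOm$. Each pair $(\eta_im,\ \eta_iG+m|\nabla\eta_i|)$ satisfies \eqref{F} with $C_0=1$. By \eqref{S2},
$$\int_\dOm hm^2\leq C(n)\,c\,\|G\|_2^2+C'\|m\|_2^2 ,$$
where $C'$ depends on $\Om$ and $r$. Interpolation between \eqref{S} and \eqref{L1} gives $\|m\|_2\leq\ep\|G\|_2+C_\ep\|f\|_2$ for every $\ep>0$. Since the constant in \eqref{R} is structural, the second-order terms can be absorbed if $c=c(n,i_a,s_a)$ is small.\qed

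\pf{ of Theorem \ref{T3}} \emph{Step 1.} Repeat Step 1 of the preceding proof with functions $\vartheta_k$ that vanish near $0$ and take values in $[\min\{i_a,0\},\max\{s_a,0\}]$. This allows us to assume that $a$ is regular, so that $u\in C^\infty(\overline\Om)$. Put $h=H^-$ and $G=|\nabla m|+|f|$. Constants below depend only on the parameters listed in the theorem. By \eqref{will} and a covering, $\|h\|_{L^{n-1}(\dOm)}\leq C$. With $\tau$ as in Lemma \ref{gain}, set
$$\gamma=\frac{n-2}{n-1-\tau/2}\in\Big(\frac{n-2}{n-1},1\Big),\qquad \ell=\frac{\gamma n}{n-2}>1 .$$
Thus $n-n/\ell=1+\tau/2$. For $\omega$ as in Lemma \ref{point}, that lemma and Lemma \ref{bdry} give
\begin{equation}\label{WR}
\int_\Om\omega(m)(|\nabla V|^2+G^2)\leq C\int_\Om\omega(m)f^2+C\int_\dOm h\,\omega(m)m^2 .
\end{equation}

\emph{Step 2.} We show that, for every $\delta>0$,
\begin{equation}\label{Y}
Y:=\sup_{x\in\dOm,\,r>0}r^{-\frac{n+2}2}\int_{B_r(x)}m\leq\delta\|G\|_2+C_\delta\|f\|_2 .
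\end{equation}
After a translation, a dilation, and multiplication of $a$ and $f$ by a constant, it suffices to consider the ball $B_1$, with $\|G\|_2=1$. Given $0<t_1<t_0\leq1$, put $\Lambda=(t_0/t_1)^{2-\gamma}$, $t_2=t_1/\Lambda$, and
$$\omega(t)=\begin{cases}\Lambda t/t_1&\text{if }t\leq t_1,\\ (t_0/t)^{2-\gamma}&\text{if }t_1\leq t\leq t_0,\\ 1&\text{if }t\geq t_0.\end{cases}$$
This weight is admissible in Lemmas \ref{point} and \ref{sob}. It satisfies $\omega\leq\Lambda$ everywhere, and $\omega\leq1$ outside $(t_2,t_0)$. Let $\mathcal E=\int_\Om\omega(m)G^2$. Split the boundary integral in \eqref{WR} according to whether $m\in(t_2,t_0)$ or not. Apply H\"older's inequality and \eqref{S}, with the weights $\omega$ and $1$, respectively. We obtain
$$\mathcal E\leq C\Lambda\|f\|_2^2+C+C_1\|h\|_{L^{n-1}(\dOm\cap\{t_2<m<t_0\})}\,\mathcal E ,$$
with $C$ and $C_1$ independent of $t_0$ and $t_1$. Assume for the moment that
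\begin{equation}\label{good}
\|h\|_{L^{n-1}(\dOm\cap\{t_2<m<t_0\})}\leq\frac1{2C_1} .
\end{equation}
If $\Lambda\|f\|_2^2>1$, then $\int_{B_1}m\leq C\leq C\sqrt\Lambda\|f\|_2$, by \eqref{S} with the weight $1$. Otherwise, $\mathcal E\leq C$. Since $\omega(t)t^2\geq t_0^{2-\gamma}t^\gamma$ for $t\geq t_1$, inequality \eqref{S} then gives $\int_{\{m>t_1\}}m^\ell\leq C(t_0)$, with $C(t_0)$ independent of $t_1$. For $R=t_1^{-\ell/n}$ it follows that
$$\int_{B_R}m\leq Ct_1R^n+C(t_0)R^{n-n/\ell}\leq C(t_0)R^{1+\tau/2}.$$
Insert this in \eqref{G}. In both cases we have shown that
\begin{equation}\label{end}
\int_{B_1}m\leq C(t_0)R^{-\tau/2}+C\big(R^{n/2}+\sqrt\Lambda\big)\|f\|_2 .
\end{equation}
Choose $t_1=t_1(t_0,\delta)$ so small that $C(t_0)R^{-\tau/2}\leq\delta$.

It remains to secure \eqref{good}. Start from $t_0=1$, and repeat the construction, each time taking the previous $t_2$ as the new $t_0$. The resulting intervals $(t_2,t_0)$ are disjoint and do not depend on $u$. Since $\|h\|_{L^{n-1}(\dOm)}\leq C$, condition \eqref{good} holds for one of them within a bounded number of steps. For that interval, \eqref{end} yields \eqref{Y}.

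\emph{Step 3.} By the definition of $Y$, $M_0m(x,r)\leq Yr^{1-n/2}$. Inequality \eqref{WR} with $\omega=1$ and Lemma \ref{trace} give
$$\|\nabla V\|_2^2+\|G\|_2^2\leq C\|f\|_2^2+C\ep\|G\|_2^2+C\ep^{2-n}Y^2\int_\dOm h^{n-1}.$$
Choose first $\ep$, and then $\delta$ in \eqref{Y}, so that the terms containing $\|G\|_2$ can be absorbed. Together with \eqref{S}, this proves \eqref{unif}.\qed

\pf{ of Corollary \ref{C}} Let $u_j$ solve the Dirichlet problem in $\Om_j$, and extend it by $0$. This sequence is bounded in $W_0^{1,\Phi}(\Om)$. By Theorem \ref{T3} or Theorem \ref{T2}(i), the fields $\A(\nabla u_j)$ satisfy \eqref{unif} in $\Om_j$ with a common constant. Along a subsequence they converge a.e., and weakly in $W^{1,2}_{\rm loc}(\Om)$. Hence the weak limit of $u_j$ is the solution to \eqref{dir}, and \eqref{unif} follows by lower semicontinuity.\qed

\section{Counterexamples}

\pf{ of Theorem \ref{T4}(i)} \emph{Step 1.} We construct a homogeneous subsolution. Since $p>n/2$, there exists $\beta\in(0,1)$ such that
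\begin{equation}\label{beta}
n-2<2(1-\beta)(p-1)<n-1+\min\{0,p-2\}.
\end{equation}
Write $r=|x|$, $w=r+x_n$, $t=w/r\in[0,2]$, and
$$\mathcal Lv=\Delta v+(p-2)\frac{\nabla^2v\,\nabla v\cdot\nabla v}{|\nabla v|^2}.$$
One has $|\nabla w|^2=2t$ and $\nabla^2w=r^{-1}(I-r^{-2}x\otimes x)$. Therefore, for $t>0$,
$$\mathcal L(w^\beta)=\beta r^{\beta-2}t^{\beta-1}\big[n-1+(p-2)(1-\tfrac t2)-2(1-\beta)(p-1)\big]\geq cr^{\beta-2}t^{\beta-1}.$$
Also $|\nabla w^\beta|=\sqrt2\beta r^{\beta-1}t^{\beta-1/2}$ and $|\nabla^2w^\beta|\leq Cr^{\beta-2}t^{\beta-1}$. Define
$$v=w^\beta-\ep r^\beta\Big(1-\frac{x_1}{2r}\Big).$$
Where $v\geq0$ and $x\neq0$, we have $t^\beta\geq\ep/2$. There, $|\nabla(v-w^\beta)|\leq C\sqrt\ep\,|\nabla w^\beta|$ and $|\nabla^2(v-w^\beta)|\leq C\ep r^{\beta-2}$. Fix $\ep\in(0,1)$ so small that $\nabla v\neq0$ and $\mathcal Lv>0$ on that set. Then $v$ is $p$-subharmonic in $\{v>0\}$, and $v(e_1)>0$. By \eqref{beta}, $v_+\in W^{1,p}_{\rm loc}(\R^n)$. Finally, fix $L$ such that $v<0$ in $\{x_n\leq-L|x'|\}\setminus\{0\}$.

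\emph{Step 2.} For the Dirichlet problem, let $\Om$ be a bounded domain, smooth away from $0$, which agrees with $\{x_n>-L|x'|\}$ in $B_2$. Take $f=1$. The solution is positive in $\Om$, so $u\geq cv$ on $\Om\cap\partial B_1$ for some $c>0$. By comparison, $u\geq cv$ in $\Om\cap B_1$.

For the Neumann problem, let $\Om$ be a bounded domain, smooth away from $0$ and symmetric about $\{x_1=0\}$, which agrees in $B_2$ with $\{x_n<\phi(x')\}$, where
$$\phi(x')=(\delta^{-2}x_1^2+|x'|^2)^{1/2}-(L+2)|x'| .$$
Then $v<0$ on $\Om\cap B_2\cap\{x_1=0\}$. At points of the graph of $\phi$ with $x_1>0$ and $v\geq0$, one has $\sqrt3|x'|\leq x_1/\delta\leq(L+3)r$. Hence $x_1/r\to0$ and $\nu\to-e_1$ at these points, uniformly as $\delta\to0$. On $\{x_1=0,\ t>0\}$ we have $v_{x_1}=\ep r^{\beta-1}/2$. We can thus fix $\delta$ so small that $\partial v/\partial\nu<0$ at all the points in question, and $e_1\in\Om$.

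Take $f=x_1$, and normalize $u$ to be odd in $x_1$. By the maximum principle and Hopf's lemma, $u>0$ in $\overline\Om\cap\{x_1>0\}$. So $u\geq cv$ on $\Om\cap\partial B_1\cap\{x_1>0\}$ for some $c>0$. Testing with $(cv-u)_+$ in $\Om\cap B_1\cap\{x_1>0\}$ shows that $u\geq cv$ in that set.

\emph{Step 3.} In both examples, $\dOm$ is near $0$ the graph of a function which is homogeneous of degree $1$ and smooth off the origin. Its second derivatives are $O(1/|x'|)$, whence $\dOm\in W^2L^{n-1,\infty}$. Moreover, $u(re_1)\geq cr^\beta$ for $0<r<1$.

Suppose that $V\in W^{1,2}(\Om)$. Then $\nabla u\in L^{\frac{2n(p-1)}{n-2}}(\Om)$. By Morrey's embedding, $u$ is H\"older continuous in $\overline\Om$ with exponent $1-\frac{n-2}{2(p-1)}$, and $u(0)=0$. This exponent exceeds $\beta$ by \eqref{beta}, a contradiction.\qed

\pf{ of Theorem \ref{T4}(ii)} Let $f=r^{-n/2}/\log(e/r)$, which belongs to $L^2(B_1)$. The function $g(r)=\int_0^rf(\rho)\rho^{n-1}d\rho$ is comparable to $r^{n/2}/\log(e/r)$. The solution in $B_1\setminus\overline{B_\ep}$ is radial, and $V=(\kappa_\ep-g(r))r^{-n}x$ for some $\kappa_\ep>0$.

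Suppose that \eqref{unif} holds with $C$ independent of $\ep$. The bound for $V$ in $B_{2\ep}\setminus B_\ep$ gives $\kappa_\ep\leq C\ep^{n/2}$. Since $\int_\ep^1u'(r)\,dr=0$,
$$\int_\ep^1\big((g-\kappa_\ep)_+r^{1-n}\big)^{\frac1{p-1}}dr=\int_\ep^1\big((\kappa_\ep-g)_+r^{1-n}\big)^{\frac1{p-1}}dr\leq C\int_\ep^1\big(\ep^{\frac n2}r^{1-n}\big)^{\frac1{p-1}}dr .$$
Let $\ep\to0$. The right-hand side tends to $0$ if $p>n/2$, and stays bounded if $p=n/2$. The lower limit of the left-hand side is at least $\int_0^1(g\,r^{1-n})^{1/(p-1)}dr$. This integral is positive, and it is infinite if $p=n/2\geq2$. In either case we reach a contradiction.\qed

\end{document}
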